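\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Kesten's Tauberian theorem for random walks with balanced tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract}. A random walk is attracted without centering to a stable law of index $\alpha\in(1,2)$ if and only if its tails are balanced and its truncated Green function varies regularly with index $1-1/\alpha$. This extends the theorems of Kesten and of Bingham and Hawkes to every value of the skewness. For each $\alpha\in[1/2,1)$, the analogous statement about return probabilities is false, even when the two tails are exactly proportional.}

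\section{Introduction and main results}

Throughout, $X,X_1,X_2,\dots$ are independent real random variables with a common distribution $F\ne\delta_0$, and $S_0=0$, $S_n=X_1+\dots+X_n$. We put
$$\psi(\theta):=1-Ee^{i\theta X},\qquad T_\pm(x):=P(\pm X>x),\qquad T:=T_++T_-.$$
The symbol $RV_\kappa$ stands for the functions or sequences that vary regularly at infinity with index $\kappa$. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ stays between two positive constants. The letters $c$ and $C$ denote positive constants that may change from line to line, and $|A|$ is the Lebesgue measure of a set $A$.

\begin{defn} Let $1<\alpha<2$.

(i) We write $F\in\cD(\alpha)$ if, for some $b_n>0$, $S_n/b_n$ converges in law to a nondegenerate stable distribution of index $\alpha$.

(ii) Let $I$ be a bounded open interval containing $0$. We write $F\in\cK(\alpha)$ if
$$\sum_{k=0}^nP(S_k\in I)\in RV_{1-1/\alpha}.$$
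By Lemma 2.2 below, the choice of $I$ is irrelevant.
\end{defn}

\begin{defn}
The tails of $F$ are {\it balanced} if $T(x)>0$ for all $x$ and $T_+(x)/T(x)\to p$ as $x\to\infty$ for some $p\in[0,1]$.
\end{defn}

Classically, $F\in\cD(\alpha)$ if and only if $EX=0$, $T\in RV_{-\alpha}$ and the tails are balanced. The condition $F\in\cK(\alpha)$ is that of Darling and Kac \cite{dk}, and it governs the Mittag-Leffler limit law for occupation times; see Section 8.11 of \cite{bgt}. It follows from $F\in\cD(\alpha)$. The hard direction is to recover the steps from the visits to the origin. Kesten \cite{ke} did this in 1968 for symmetric walks, and he also covered $\alpha=2$.

\medskip
{\bf Theorem A} {\it If $F$ is symmetric and $F\in\cK(\alpha)$, then $F\in\cD(\alpha)$.}
\medskip

Bingham and Hawkes \cite{bh} treated the completely asymmetric case, where the Green function is explicit. For random walks the statement is as follows.

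\medskip
{\bf Theorem B} {\it If $X$ takes values in $\{-1,0,1,\dots\}$ and $F\in\cK(\alpha)$, then $F\in\cD(\alpha)$.}
\medskip

These are special cases of $p=1/2$ and $p=1$. They leave the following question.

\medskip
{\it Problem.} Does $F\in\cK(\alpha)$ imply $F\in\cD(\alpha)$ for every value of $p$?
\medskip

We know of no published result for any $p$ other than $0$, $1/2$ and $1$. Our first theorem answers the question completely. Since balance is necessary for attraction, it is the weakest hypothesis that can replace symmetry in Theorem A.

\begin{thm}
Let $1<\alpha<2$ and let $F$ be a distribution on $\R$. Then $F\in\cD(\alpha)$ if and only if $F\in\cK(\alpha)$ and the tails of $F$ are balanced.
\end{thm}

\begin{cor}
Let $1<\alpha<2$, let $X$ be integer valued with balanced tails, and put $\tau:=\inf\{n\ge1:S_n=0\}$. The following are equivalent.

(i) $F\in\cD(\alpha)$.

(ii) $P(\tau>n)\in RV_{1/\alpha-1}$.

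(iii) $E\,\#\{S_0,\dots,S_n\}\in RV_{1/\alpha}$.

(iv) Divided by suitable constants, $\#\{k\le n:S_k=0\}$ converges in law to the Mittag-Leffler distribution of order $1-1/\alpha$.

\noindent All four hold if $P(S_n=0)\in RV_{-1/\alpha}$.
\end{cor}

The last assertion makes sense for $\alpha<1$ too, but it breaks down as soon as $\alpha$ drops below $1$.

\begin{thm}
Let $1/2\le\alpha<1$. There are $p\in(1/2,1)$, $c>0$ and a distribution $F$ on $\Z$ such that
$$T_+(x)=pT(x)\quad(x\ge0),\qquad P(S_n=0)\sim cn^{-1/\alpha},$$
while $T$ is not regularly varying and $F$ lies in no stable domain of attraction.
\end{thm}

Both theorems rest on the idea by which Watanabe \cite{wa} settled the conjecture of Embrechts and Goldie on convolution roots. An oscillation of the tail is invisible when its frequency is a zero of a certain transform. When there is no zero, one passes to limit functions along subsequences, as in Teugels \cite{te}, and shows by Wiener's theorem that they cannot oscillate. A similar dichotomy for linear filters is due to Jacobsen et al.\ \cite{jmrs}.

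\begin{rem}
Here is the transform that matters in our problem. For a strictly stable law with index $\alpha\ne1$, balance $p$ and positivity parameter $\rho$, put
\begin{equation}\label{m}
m(\omega):=p\sin(\pi(1-\rho)\sigma)+(1-p)\sin(\pi\rho\sigma),\qquad\sigma:=1+\alpha+i\omega .
\end{equation}
Multiply the L\'evy density by $1+\ep\cos(\omega\log|x|)$. To first order in $\ep$, the transition density at the origin then oscillates with an amplitude proportional to $|m(\omega)|$. If $\alpha>1$, then
$$m=\cos A\cos B\,(1-|2p-1|\tan A\tan B),$$
where $A=\pi(\sigma-1)/2$ and $B=\pi|\rho-1/2|\sigma$. This has no zero for $\omega>0$, because a product of two points of the upper half plane is never positive. If $1/2\le\alpha<1$, zeros do occur.

Unlike the equation in \cite{wa}, our equation for the limit functions is nonlinear, so these facts prove neither theorem. The new steps are an area identity, which excludes oscillations of any size when $\alpha>1$, and the construction of an exact periodic solution from a zero of $m$.
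\end{rem}

We do not treat $\alpha=1$ or $\alpha<1/2$. Section 2 contains preliminary estimates. Theorem 1.1 and its corollary are proved in Section 3, and Theorem 1.2 in Section 4.

\section{Preliminaries}

We use the theorems of Karamata and Potter \cite{bgt} freely, together with four other known results.

\begin{lem}
(i) (Wiener \cite{wi}) Let $k\in L^1((0,\infty),dy/y)$ satisfy $\int k(y)y^{-i\omega}dy/y\ne0$ for all real $\omega$. If $M$ is bounded and measurable and $\int k(\theta x)M(x)dx/x=0$ for all $\theta>0$, then $M=0$ almost everywhere.

(ii) (Choquet and Deny \cite{cd}) If $h$ is bounded and continuous and $F*h=h$, then every point of the support of $F$ is a period of $h$.

(iii) (Raikov; see \cite{kn}) Nonempty compact sets $B,B'\subset\R/D\Z$ satisfy $|B+B'|\ge\min(D,|B|+|B'|)$.

(iv) (Plemelj and Privalov; see \cite{mu}) Let $\gamma$ be a simple oriented arc having a parametrization with nonzero H\"older continuous derivative, and let $h$ be H\"older continuous on $\gamma$. Then $\int_\gamma h(t)(t-w)^{-1}dt$ extends continuously from either side to the interior points of $\gamma$. The left value minus the right value is $2\pi ih$.
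\end{lem}

Let $1<\alpha<2$. Fix $\theta_0>0$ such that $\psi(\theta)\ne0$ for $0<|\theta|\le\theta_0$, and put
$$g(q):=\int_{-\theta_0}^{\theta_0}\frac{d\theta}{q+\psi(\theta)}=\int_{-\theta_0}^{\theta_0}\re\frac{1}{q+\psi(\theta)}\,d\theta,\qquad q>0 .$$

\begin{lem}
We have $F\in\cK(\alpha)$ if and only if $g$ varies regularly at $0$ with index $1/\alpha-1$.
\end{lem}

\begin{proof}
Let $U_q:=\sum_{n\ge0}(1+q)^{-n-1}F^{n*}$. By Karamata's theorem, $F\in\cK(\alpha)$ means that $U_q(I)$ varies regularly at $0$ with index $1/\alpha-1$. Take a Schwartz function $h$ whose Fourier transform is even, is supported in $[-\theta_0,\theta_0]$, and equals $1$ near $0$. Then $2\pi\int h\,dU_q=g(q)+O(1)$.

By the strong Markov property, $U_q(x+I)\le n_q:=U_q(I-I)$ for all $x$. So either condition of the lemma forces $n_q\to\infty$ as $q\to0$. Any sequence $q\to0$ has a subsequence along which $U_q/n_q$ converges vaguely to a nonzero translation bounded measure $U$. This measure lives on the closed group generated by the support of $F$. From $(1+q)U_q=\delta_0+F*U_q$ we get $F*U=U$. Lemma 2.1(ii), applied to smoothings of $U$, shows that $U$ is a Haar measure of that group.

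Hence $\int h\,dU_q/U_q(I)$ tends to $\int h\,dU/U(I)$, which does not depend on the subsequence. This limit is positive, because $\int h\,dx=1$ and, if the group is $l\Z$, $\sum_jh(jl)=1/l$ by Poisson summation.
\end{proof}

For $F\in\cK(\alpha)$, let $R$ be an asymptotic inverse of $V(q):=qg(q)$ at $0$. It varies regularly at $0$ with index $\alpha$. Fix $\delta>0$ with $1<\alpha-\delta<\alpha+\delta<2$. In the next proof, the device of reducing a set modulo its largest element comes from the theory of sumsets; see Ruzsa \cite{ru}.

\begin{lem}
Let $F\in\cK(\alpha)$. Then $EX=0$, $|\psi(\theta)|\asymp R(|\theta|)$ as $\theta\to0$, and $T(x)\asymp R(1/x)$ as $x\to\infty$.
\end{lem}

\begin{proof}
Put $A_r:=\{|\theta|\le\theta_0:|\psi(\theta)|\le r\}$ and $v(r):=|A_r|$. On $A_q$ we have $\re(q+\psi)^{-1}\ge1/(4q)$, so $v\le4V$. Also $|q+\psi|\ge\max(q,|\psi|)$. Thus, for $K>1$,
$$g(q)\le\frac{v(Kq)}q+\int_{Kq}^\infty\frac{v(s)}{s^2}ds\le\frac{v(Kq)}q+\Big(\frac{4\alpha}{\alpha-1}K^{1/\alpha-1}+o(1)\Big)g(q).$$
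Taking $K$ large gives $v\asymp V$ at $0$. Since $2/\alpha<2$, we can therefore fix an integer $k$ such that $v(4k^2r)<k^2v(r)/2$ for all small $r$.

Let $A:=A_r$ and $D:=\max A$, so that $D\to0$ as $r\to0$. Write $jA$ for the $j$-fold sumset. The function $|\psi|^{1/2}$ is subadditive, by the identity $1-ab=(1-a)+(1-b)-(1-a)(1-b)$ and the Cauchy--Schwarz inequality. Hence $jA\subset A_{j^2r}$ for fixed $j$ and small $r$.

Let $B$ be the image of $kA$ in $\R/D\Z$. The image of $A$ has measure at least $|A|/2$, so $|B|\ge\min(D,k|A|/2)$ by Lemma 2.1(iii). Since $2kA\supset kA+\{0,D,\dots,kD\}$,
$$k\min(D,k|A|/2)\le k|B|\le|2kA|<k^2|A|/2 .$$
Thus $|A|/2\le D<k|A|/2$, and the compact set $B$ is the whole circle. Every point of $[-D,D]$ is then of the form $a+jD$ with $a\in kA$ and $|j|\le k+1$.

We have shown that $D\asymp V(r)$, that $|\psi|\le(2k+1)^2r$ on $[-D,D]$, and that $|\psi|>r$ on the rest of $[-\theta_0,\theta_0]$. This gives $|\psi(\theta)|\asymp R(|\theta|)$.

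Next, $T(x)\le x\int_0^{2/x}\re\psi(\theta)d\theta\le CR(1/x)$. Hence $E|X|<\infty$, and $EX=0$ because $\psi(\theta)=o(\theta)$. By Potter's bounds, for small $t$ and all $x>0$,
\begin{equation}\label{potter}
T(x/t)\le CR(t)\max(x^{-\alpha-\delta},x^{-\alpha+\delta}).
\end{equation}
Integration by parts gives
\begin{equation}\label{parts}
\psi(t\theta)=\int_0^\infty\big\{i\theta(1-e^{i\theta x})T_+(x/t)-i\theta(1-e^{-i\theta x})T_-(x/t)\big\}dx .
\end{equation}
Take $\theta=1$. By \eqref{potter}, for small fixed $\ep$ the range $x\notin[\ep,1/\ep]$ contributes at most $|\psi(t)|/2$. So $T(\ep/t)\ge cR(t)$.
\end{proof}

\section{Proofs of Theorem 1.1 and its corollary}

In Lemmas 3.1--3.4, $F\in\cK(\alpha)$ has balanced tails. Replacing $X$ by $-X$ if necessary, we assume that $\beta:=2p-1\ge0$.

\begin{lem}
Every sequence $t_j\downarrow0$ has a subsequence along which $T(x/t_j)/R(t_j)$ converges, at continuity points, to a nonincreasing function $N$ with $N(x)\asymp x^{-\alpha}$ on $(0,\infty)$. Put
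$$\Lambda(z):=iz\int_0^\infty(1-e^{izx})N(x)dx,\qquad\im z\ge0 .$$
For real $\theta$ write $\Lambda(\theta)=a(\theta)+ib(\theta)$ and $\Psi(\theta):=a(\theta)+i\beta b(\theta)$. Then
\begin{equation}\label{eq}
\int_{-\infty}^\infty\frac{d\theta}{q+\Psi(\theta)}=q^{1/\alpha-1},\qquad q>0 .
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from Lemma 2.3 and Helly's theorem. By \eqref{potter}, \eqref{parts} and balance, $\psi(t_j\theta)/R(t_j)\to p\Lambda(\theta)+(1-p)\overline{\Lambda(\theta)}=\Psi(\theta)$. Moreover,
$$\int_{|\theta|\le\theta_0/t}\frac{d\theta}{q+\psi(t\theta)/R(t)}=\frac{V(qR(t))}{qt}\to q^{1/\alpha-1}\qquad(t\to0).$$
By Lemma 2.3 and Potter's bounds, the integrand is $O((1+|\theta|)^{\delta-\alpha})$ uniformly for small $t$. Dominated convergence gives \eqref{eq}.
\end{proof}

With $\Pi:=-dN$ we have
$$\Lambda(z)=\int(1-e^{izx}+izx)\Pi(dx),\qquad\Lambda'(z)=i\int x(1-e^{izx})\Pi(dx).$$
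The upper bound on $N$ gives, in the closed upper half plane,
\begin{equation}\label{upper}
\Lambda(0)=\Lambda'(0)=0,\qquad|\Lambda'(z)-\Lambda'(z')|\le C|z-z'|^{\alpha-1}.
\end{equation}
For a small fixed $\ep$ we also have $\Pi((\ep/\theta,1/\theta])\ge c\theta^\alpha$. Hence, for $\theta>0$,
\begin{equation}\label{lower}
a(\theta)\asymp b(\theta)\asymp\theta^\alpha,\qquad b'(\theta)=\int x(1-\cos\theta x)\Pi(dx)\asymp\theta^{\alpha-1}.
\end{equation}
Our aim is to show that $a(\theta)\theta^{-\alpha}$ is constant. Put $c_*:=\alpha\sin(\pi/\alpha)/(2\pi)$. The case $\beta=0$ is in substance Kesten's, and a short argument is available.

\begin{lem}
If $\beta=0$, then $a(\theta)=(\theta/c_*)^\alpha$ for $\theta>0$.
\end{lem}

\begin{proof}
By \eqref{eq} and the uniqueness of Stieltjes transforms, $|\{\theta>0:a(\theta)\le\lambda\}|=c_*\lambda^{1/\alpha}$. If $a'(\theta_1)=0$ for some $\theta_1>0$, then $\ep^{-1}|\{\theta>0:|a(\theta)-a(\theta_1)|\le\ep\}|\to\infty$ as $\ep\to0$, which contradicts this formula. So $a$ is strictly increasing, and the claim follows.
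\end{proof}

Now let $\beta>0$. By \eqref{upper} and \eqref{lower}, the curve $\Psi(\R)$ is a graph $\{f(|y|)+iy:y\in\R\}$, where $f$ is Lipschitz and $f(0)=0$. Let $Q$ be the open first quadrant and put
$$\chi(x+iy):=x+f(y)+iy,\qquad\Omega:=\chi(Q).$$
The map $\chi$ is bi-Lipschitz and preserves orientation. The boundary of $\Omega$ consists of $[0,\infty)$ and the arc $\gamma:=\Psi((0,\infty))$.

\begin{lem}
There is a holomorphic function $\eta$ on $\Omega$, of class $C^1$ on $\overline\Omega\setminus\{0\}$, with the following properties.

(i) $|\eta(w)|\asymp1$, $|\eta'(w)|\le C/|w|$ and $|\arg\eta(w)|<\pi\alpha/2$.

(ii) $\eta(\Psi(\theta))=\Psi(\theta)\theta^{-\alpha}$ for $\theta>0$.

(iii) $|\eta(x)|=\big(c_*^{-1}\cos(\alpha^{-1}\arg\eta(x))\big)^\alpha$ for $x>0$.
\end{lem}

\begin{proof}
The function $G(w):=\int_\R(\Psi(\theta)-w)^{-1}d\theta$ is holomorphic off $\Psi(\R)$ and real on $(0,\infty)$. By \eqref{eq}, it equals $(-w)^{1/\alpha-1}$ to the left of the curve. We first show that
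\begin{equation}\label{G}
|G(w)|\le C|w|^{1/\alpha-1},\qquad w\in\Omega .
\end{equation}
Define $\theta_1$ by $\beta b(\theta_1)=\im w$, and let $J:=[\theta_1/2,2\theta_1]$. Off the interior of $J$, \eqref{lower} gives $|\im(\Psi(\theta)-w)|\ge c|\Psi(\theta)|$, and so
$$|\Psi(\theta)-w|\ge c(|w|+|\theta|^\alpha).$$
This range therefore contributes $O(|w|^{1/\alpha-1})$. The same bound holds on $J$ if $|w|\ge2\max_J|\Psi|$. Otherwise $|w|\asymp\theta_1^\alpha$, and we write the integral over $J$ as
$$\frac1{\Psi'(\theta_1)}\int_J\frac{\Psi'(\theta)}{\Psi(\theta)-w}d\theta+\frac1{\Psi'(\theta_1)}\int_J\frac{\Psi'(\theta_1)-\Psi'(\theta)}{\Psi(\theta)-w}d\theta .$$
The first integral is an increment of $\log(\Psi-w)$. It is bounded, since $\Psi-w$ avoids $[0,\infty)$ and has modulus $\asymp\theta_1^\alpha$ at both ends of $J$. The second is bounded by \eqref{upper}, since $|\Psi(\theta)-w|\ge c\theta_1^{\alpha-1}|\theta-\theta_1|$ on $J$. As $|\Psi'(\theta_1)|\asymp\theta_1^{\alpha-1}$, we obtain \eqref{G}.

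By Lemma 2.1(iv), $G|_\Omega$ extends continuously to $\overline\Omega\setminus\{0\}$. Define $\Theta$ on $\overline\Omega$ by
$$2\pi i\,\Theta'(w)=-e^{-i\pi/\alpha}w^{1/\alpha-1}-G(w),\qquad\Theta(0)=0 .$$
This is possible by \eqref{G}, and $|\Theta(w)|\le C|w|^{1/\alpha}$. On $\gamma$ the first term on the right is the value of $G$ from the left. So Lemma 2.1(iv) gives $\Theta'(\Psi(\theta))=1/\Psi'(\theta)$, that is, $\Theta(\Psi(\theta))=\theta$. On $(0,\infty)$, where $G$ is real, we get $\re\Theta(x)=c_*x^{1/\alpha}$.

The function $\zeta(w):=\Theta(w)w^{-1/\alpha}$ is bounded, and $|\zeta'(w)|\le C/|w|$. On $(0,\infty)$ we have $\re\zeta=c_*$. On $\gamma$ we have $|\zeta|\asymp1$ and $|\arg\zeta|\le\pi/(2\alpha)$. The maximum principle for bounded harmonic functions yields $\re\zeta\ge c$ on $\Omega$. Now $\eta:=\zeta^{-\alpha}$ has all the stated properties.
\end{proof}

The next lemma is the heart of the proof. The curve $\Psi(\theta)\theta^{-\alpha}$ is the boundary value of $\eta$ from one side. After a linear stretching, it is the boundary value of another holomorphic function from the opposite side. The signed area it sweeps must therefore be both nonpositive and nonnegative. The ends are handled by the classical length--area method.

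\begin{lem}
If $\beta>0$, then $\eta_1(z):=\Lambda(z)z^{-\alpha}$ is constant on $Q$.
\end{lem}

\begin{proof}
By \eqref{upper}, $\eta_1$ is $C^1$ on $\overline Q\setminus\{0\}$, with $|\eta_1|\le C$ and $|\eta_1'(z)|\le C/|z|$. Since $\Lambda(iy)<0$ for $y>0$, we have $\arg\eta_1=\pi-\pi\alpha/2$ on the imaginary axis. Let $L(x+iy):=x+i\beta y$. Lemma 3.3(ii) says that
\begin{equation}\label{glue}
\eta(\Psi(\theta))=L\eta_1(\theta),\qquad\theta>0 .
\end{equation}

For a path $P$, put $\cA(h;P):=\frac12\int_P\im(\bar h\,dh)$. Then $\cA(Lh;P)=\beta\cA(h;P)$. By Green's formula, if $h$ is holomorphic and $P$ is the positively oriented boundary of a region, then $\cA(h;P)$ is the area integral of $|h'|^2$ over that region.

Let $C_r$ be the quarter circle from $r$ to $ir$. Put $y(r):=\beta b(r)$ and $C_r^*:=\chi(C_{y(r)})$, a path from the real point $y(r)$ to $\Psi(r)$. For $r<r'$, let $Q_{r,r'}$ be the part of $Q$ between $C_r$ and $C_{r'}$, and let $\Omega_{r,r'}$ be the part of $\Omega$ between $C^*_r$ and $C^*_{r'}$. The imaginary axis contributes nothing to $\cA(\eta_1;\cdot)$, so
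$$\iint_{Q_{r,r'}}|\eta_1'|^2=\cA(\eta_1;[r,r'])+\cA(\eta_1;C_{r'})-\cA(\eta_1;C_r).$$
Put
$$\vartheta(r):=\arg\eta(y(r)),\qquad\Phi(\vartheta):=\frac12\int_0^\vartheta\big(c_*^{-1}\cos(t/\alpha)\big)^{2\alpha}dt .$$
The boundary of $\Omega_{r,r'}$ runs along $\gamma$ from $\Psi(r')$ back to $\Psi(r)$. Thus Lemma 3.3(iii) and \eqref{glue} give
\begin{align*}
\iint_{\Omega_{r,r'}}|\eta'|^2={}&\Phi(\vartheta(r'))-\Phi(\vartheta(r))+\cA(\eta;C^*_{r'})-\cA(\eta;C^*_r)\\
&-\beta\cA(\eta_1;[r,r']).
\end{align*}
Set $W(r):=\Phi(\vartheta(r))+\cA(\eta;C_r^*)+\beta\cA(\eta_1;C_r)$. Combining the two identities, we obtain
\begin{equation}\label{area}
\beta\iint_{Q_{r,r'}}|\eta_1'|^2+\iint_{\Omega_{r,r'}}|\eta'|^2=W(r')-W(r).
\end{equation}

Let $l(r)$ be the sum of the lengths of $\eta_1(C_r)$ and $\eta(C_r^*)$. The derivative bounds show that $l$ is bounded, and hence so is $W$. Therefore $\iint_Q|\eta_1'|^2$ and $\iint_\Omega|\eta'|^2$ are finite. Since $\chi$ is bi-Lipschitz and $dy/y\asymp dr/r$, the Cauchy--Schwarz inequality gives $\int_0^\infty l(r)^2dr/r<\infty$. So $l\to0$ along some sequences $r_j\to0$ and $r_j'\to\infty$.

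By \eqref{glue}, $|\eta(y(r))-L\eta_1(ir)|\le l(r)$. The point $L\eta_1(ir)$ lies on a fixed ray, whose argument $\vartheta_*$ belongs to $(0,\pi/2)$, and $|\eta|\ge c$. Hence $\vartheta\to\vartheta_*$ and $W\to\Phi(\vartheta_*)$ along both sequences. Now \eqref{area} shows that $\eta_1'=0$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Let $F\in\cK(\alpha)$ have balanced tails, and let $N$ be any limit function from Lemma 3.1. By Lemmas 3.2 and 3.4,
$$a(\theta)\theta^{-\alpha}=\int_0^\infty k(\theta x)\,x^\alpha N(x)\frac{dx}x,\qquad k(y):=y^{1-\alpha}\sin y,$$
does not depend on $\theta>0$. With $s=\alpha+i\omega$,
$$\int_0^\infty k(y)y^{-i\omega}\frac{dy}y=\Gamma(1-s)\cos(\pi s/2)\ne0 .$$
Apply Lemma 2.1(i) to $x^\alpha N(x)$ minus a suitable constant. It shows that $x^\alpha N(x)$ is constant almost everywhere, and then everywhere by the monotonicity of $N$. So every sequence $t_j\downarrow0$ has a subsequence along which $T(x/t_j)/T(1/t_j)\to x^{-\alpha}$ for all $x>0$. That is, $T\in RV_{-\alpha}$. Since $EX=0$ by Lemma 2.3, we have $F\in\cD(\alpha)$.

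Conversely, let $F\in\cD(\alpha)$. The tails are balanced, and $\psi(\theta)\sim e^{i\varphi}R_0(\theta)$ as $\theta\downarrow0$. Here $|\varphi|<\pi/2$, and $R_0$ is continuous, strictly increasing and regularly varying at $0$ with index $\alpha$. As in Lemma 3.1,
$$\frac{R_0(t)g(R_0(t))}t\to2\re\int_0^\infty\frac{d\theta}{1+e^{i\varphi}\theta^\alpha}>0 .$$
Lemma 2.2 gives $F\in\cK(\alpha)$.
\end{proof}

\begin{proof}[Proof of Corollary 1.1]
Take $I=(-1,1)$. We have
$$\sum_nP(S_n=0)s^n\sum_nP(\tau>n)s^n=\frac1{1-s},\qquad E\,\#\{S_0,\dots,S_n\}=\sum_{k\le n}P(\tau>k).$$
By Karamata's theorem and the monotone density theorem, (ii) and (iii) are each equivalent to $F\in\cK(\alpha)$. So is (iv), by the Darling--Kac theorem and its converse \cite{dk}. Finally, $P(S_n=0)\in RV_{-1/\alpha}$ implies $F\in\cK(\alpha)$ by summation. Now apply Theorem 1.1.
\end{proof}

\section{Proof of Theorem 1.2}

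Fix $\alpha\in[1/2,1)$. For $1/(1+\alpha)<\rho<1$, put
$$\hat\rho:=1-\rho,\qquad d:=\pi(\rho-1/2),\qquad p_0:=\frac{\sin\pi\alpha\rho}{\sin\pi\alpha\rho+\sin\pi\alpha\hat\rho},$$
and let $m$ be the function \eqref{m} with $p=p_0$. We first locate a zero of $m$ that survives small perturbations.

\begin{lem}
There are a continuous function $\omega_\rho>0$ and a rectangle $Z=[\rho_1,\rho_2]\times[-t_0,t_0]$ such that, for $(\rho,t)\in Z$ and $\omega=(1+t)\omega_\rho$, the following hold.

(i) $\re m(\omega)>0$ if $t=-t_0$, and $\re m(\omega)<0$ if $t=t_0$.

(ii) $\im m(\omega)<0$ if $\rho=\rho_1$, and $\im m(\omega)>0$ if $\rho=\rho_2$.

(iii) $m(j\omega)\ne0$ for all integers $j\ge2$.
\end{lem}

\begin{proof}
The function $m$ is a positive multiple of
$$\tilde m(\omega):=\frac{\sin\pi\hat\rho\sigma}{\sin\pi\alpha\hat\rho}+\frac{\sin\pi\rho\sigma}{\sin\pi\alpha\rho}.$$
We have $\re\tilde m(\omega)=a_1\cosh\pi\hat\rho\omega-a_2\cosh\pi\rho\omega$, where
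$$a_2=-\frac{\sin\pi\rho(1+\alpha)}{\sin\pi\alpha\rho}>0,\qquad a_1-a_2=\frac{\sin\pi\rho\,\sin\pi\alpha}{\sin\pi\alpha\rho\,\sin\pi\alpha\hat\rho}>0 .$$
The ratio $\cosh\pi\rho\omega/\cosh\pi\hat\rho\omega$ increases strictly from $1$ to $\infty$. So $\re\tilde m$ changes sign on $(0,\infty)$ exactly once, from positive to negative, at a point $\omega_\rho$ that is continuous in $\rho$.

As $\rho\downarrow1/(1+\alpha)$, we have $a_2\to0$ and $\omega_\rho\to\infty$. Then $\im\tilde m(\omega_\rho)$ is dominated by the term $\cos(\pi\rho(1+\alpha))\sinh(\pi\rho\omega_\rho)/\sin\pi\alpha\rho$, which is negative. As $\rho\uparrow1$, locally uniformly in $\omega$,
$$\tilde m(\omega)\to1+\frac1\alpha-\cosh\pi\omega+i\Big(\frac\omega\alpha-\cot\pi\alpha\,\sinh\pi\omega\Big).$$
Thus $\omega_\rho$ has a finite positive limit. Since $\cot\pi\alpha\le0$, $\im\tilde m(\omega_\rho)$ is eventually positive. Choose $\rho_1<\rho_2$ accordingly, and then take $t_0\le1/4$ small. Assertion (iii) holds because $j\omega>\omega_\rho$.
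\end{proof}

Put $s_j:=\alpha+ij\omega$ and
$$E_p(s):=pe^{-i\pi s/2}+(1-p)e^{i\pi s/2},\qquad\kappa(y):=(\cos y)^\alpha e^{-i\alpha y}.$$
The map $p\mapsto\arg E_p(\alpha)$ is a diffeomorphism of $(0,1)$ onto $(-\pi\alpha/2,\pi\alpha/2)$, and it sends $p_0$ to $-\alpha d=\arg\kappa(d)$. The numbers
$$\lambda_j(p):=\frac{E_p(s_j)}{E_p(-s_j)}=\frac{p+(1-p)e^{i\pi s_j}}{1-p+pe^{i\pi s_j}},\qquad j\ge1,$$
and their first two derivatives in $p$ are bounded, uniformly in $j$, for $p$ near $p_0$. The next lemma turns the zero of $m$ into an exact solution by a Lyapunov--Schmidt reduction. All its constants are uniform on $Z$.

\begin{lem}
For every small $\ep>0$ there are a point of $Z$, a number $p\in(1/2,1)$, a $2\pi/\omega$-periodic $C^1$ graph $\gamma$ over the real axis within $O(\ep)$ of the line $\im v=d$, and a nonconstant function $H(v)=\sum_{j\in\Z}c_je^{ij\omega v}$, $v\in\R$, with the following properties.

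(i) $H$ extends holomorphically to the strip between $\R$ and $\gamma$, and continuously to its closure. There $H=\kappa(d)+O(\ep)$.

(ii) $H(v)=\kappa(\im v)$ on $\gamma$.

(iii) $\arg c_0=\arg E_p(\alpha)$, and $c_j=\lambda_j(p)\overline{c_{-j}}=O(\ep e^{-j\omega d/2})$ for $j\ge1$.
\end{lem}

\begin{proof}
We work in the Banach algebra of functions $y(\xi)=\sum y_je^{ij\xi}$ with the norm $\|y\|:=\sum(1+|j|)|y_j|$. For a small real $y$ with $y_0=0$, put
$$u(\xi):=\frac\xi\omega+id+2i\sum_{j\ge1}y_{-j}e^{-ij\xi},\qquad\im\xi\le0 .$$
On the real axis, $\im u=d+y$. Put $K:=\kappa(d+y)$ and
\begin{equation}\label{coef}
c_{-j}:=\frac\omega{2\pi}\int_0^{2\pi}K(\xi)e^{ij\omega u(\xi)}u'(\xi)d\xi,\qquad j\ge0 .
\end{equation}
Define $p$ by $\arg E_p(\alpha)=\arg c_0$. For $j\ge1$ let $c_j:=\lambda_j(p)\overline{c_{-j}}$, and put $H_+(v):=\sum_{j\ge1}c_je^{ij\omega v}$. Let $\cF(y)$ be the part of $K-H_+\circ u$ with strictly positive frequencies. We shall solve $\cF(y)=0$.

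We have $\|e^{ij\omega u}\|\le(1+j)e^{-j\omega(d-\|y\|)}$, and each differentiation in $y$ costs a factor $O(j)$. So on a small ball, $e^{ij\omega u}$, $c_{\pm j}$ and their first two derivatives in $y$ are $O(e^{-j\omega d/2})$. Hence $\cF$ is $C^2$ with bounded second derivative, and it depends continuously on the point of $Z$.

At $y=0$ we have $p=p_0$, $c_{\pm j}=0$ for $j\ge1$, and $\cF=0$. The constant $\kappa(d)$ contributes nothing to \eqref{coef} when $j\ge1$, so the linear part of $c_{-j}$ is $\kappa'(d)e^{-j\omega d}y_{-j}$. Since $\kappa'(d)=-i\alpha(\cos d)^{\alpha-1}e^{-i(1+\alpha)d}$, it follows that
$$(\cF'(0)y)_j=\kappa'(d)M_jy_j,$$
where
$$M_j=1+\lambda_j(p_0)e^{2id(1+s_j)}=\frac{2e^{id(1+s_j)}}{E_{p_0}(-s_j)}\,m(j\omega).$$
Now $M_j\to1$ uniformly on $Z$. By Lemma 4.1(iii), $|M_j|\ge c$ for $j\ge2$.

Put $y=2\ep\cos\xi+y^\circ$, where $y^\circ$ is real and has only frequencies $|j|\ge2$. By the contraction principle, the equations $\cF(y)_j=0$, $j\ge2$, have a solution with $\|y^\circ\|=O(\ep^2)$ that is continuous on $Z$. The remaining equation $\cF(y)_1=0$ takes the form
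$$m(\omega)+O(\ep)=0,$$
with an error term that is continuous on $Z$. By Lemma 4.1(i), (ii) and the Poincar\'e--Miranda theorem, it has a solution in $Z$ when $\ep$ is small.

Take this solution. Since $|\omega u'-1|\le\omega\|y\|<1$, the function $u$ maps the lower half plane conformally onto the region below the graph $\gamma:=u(\R)$. Since $\cF(y)=0$, the function $K-H_+\circ u$ extends to a bounded periodic holomorphic function on the lower half plane. It therefore equals $H_-\circ u$, where $H_-$ is bounded, $2\pi/\omega$-periodic and holomorphic below $\gamma$, and continuous up to $\gamma$.

Such a function has only frequencies $j\omega$ with $j\le0$. By Cauchy's theorem its coefficients are the numbers \eqref{coef}, because $H_+(v)e^{ij\omega v}$ integrates to zero over a period for $j\ge0$. Thus $H:=H_++H_-$ satisfies (ii) and (iii), and (i) follows from the maximum principle applied to $H_-$. By (ii), $H$ is not constant, since $y$ is not.
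\end{proof}

\begin{lem}
There are $p\in(1/2,1)$ and a smooth, positive, nonconstant periodic function $h$ with the following property. Let
$$\nu(x):=\big(p1_{\{x>0\}}+(1-p)1_{\{x<0\}}\big)\frac{h(\log|x|)}{|x|^{1+\alpha}},\qquad\Psi(\theta):=\int_\R(1-e^{i\theta x})\nu(x)dx .$$
Then
\begin{equation}\label{exact}
\int_\R e^{-t\Psi(\theta)}d\theta=2\Gamma(1+1/\alpha)\,t^{-1/\alpha},\qquad t>0 .
\end{equation}
\end{lem}

\begin{proof}
With the data of Lemma 4.2, put
$$h_j:=-\frac{c_j}{\Gamma(-s_j)E_p(s_j)},\qquad h(v):=\sum_{j\in\Z}h_je^{-ij\omega v}.$$
Lemma 4.2(iii) gives $h_0\ge c$ and $h_{-j}=\overline{h_j}$. By Stirling's formula, $|\Gamma(-s_j)E_p(s_j)|\asymp j^{-\alpha-1/2}$ for $j\ge1$. So $h$ is smooth, real and nonconstant, and $h=h_0+O(\ep)>0$ for small $\ep$.

For $0<\re s<1$ and $\theta>0$,
$$\int_0^\infty(1-e^{\pm i\theta x})x^{-1-s}dx=-\Gamma(-s)e^{\mp i\pi s/2}\theta^s .$$
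Hence $\Psi(\theta)=\theta^\alpha H(\log\theta)$ for $\theta>0$. By Lemma 4.2(i), $\Psi$ extends holomorphically to the region between $(0,\infty)$ and the curve $e^\gamma$. There $|\Psi(\theta)|\asymp|\theta|^\alpha$ and $|\arg\Psi|\le\alpha d+O(\ep)$, so $\re\Psi(\theta)\ge c|\theta|^\alpha$. On $e^\gamma$, Lemma 4.2(ii) says exactly that $\Psi(\theta)=(\re\theta)^\alpha$. By Cauchy's theorem,
$$\int_\R e^{-t\Psi(\theta)}d\theta=2\re\int_{e^\gamma}e^{-t(\re\theta)^\alpha}d\theta=2\int_0^\infty e^{-tx^\alpha}dx ,$$
which is \eqref{exact}.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Take $\nu$ from Lemma 4.3. Put $P(X=k):=c_0'\nu(k)$ for integers $k\ne0$, where $c_0'>0$ is chosen so that $P(X=0)=1/2$. Then $T_+=pT$ on $[0,\infty)$, and
$$x^\alpha T(x)=c_0'\sum_{j\in\Z}h_js_j^{-1}x^{-ij\omega}+o(1).$$
The sum is a positive nonconstant periodic function of $\log x$. So $T$ is not regularly varying, while $T(x)\asymp x^{-\alpha}$. Consequently $F$ lies in no stable domain of attraction.

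The function $(1-e^{i\theta x})\nu(x)$ is $O(|\theta||x|^{-\alpha})$, and its derivative in $x$ is $O(|\theta||x|^{-1-\alpha})$. Comparing sums with integrals gives
$$\psi(\theta)=c_0'\Psi(\theta)+O(|\theta|).$$
Since $\alpha<1$ and $F$ charges both $0$ and $1$, we have $|1-\psi(\theta)|\le e^{-c|\theta|^\alpha}$ on $[-\pi,\pi]$. Also, for each fixed $\theta$,
$$\big(1-\psi(\theta n^{-1/\alpha})\big)^n-\exp\big(-c_0'n\Psi(\theta n^{-1/\alpha})\big)\to0 .$$
Fourier inversion, dominated convergence and \eqref{exact} now yield
\begin{align*}
n^{1/\alpha}P(S_n=0)&=\frac1{2\pi}\int_\R\exp\big(-c_0'n\Psi(\theta n^{-1/\alpha})\big)d\theta+o(1)\\
&=\pi^{-1}\Gamma(1+1/\alpha)(c_0')^{-1/\alpha}+o(1).\qedhere
\end{align*}
\end{proof}

\end{document}
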